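\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof that the Hyde--Lodha groups \\ have vanishing second bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
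\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Fournier-Facio and Lodha that the finitely generated simple left orderable groups $G_\rho$ have vanishing second bounded cohomology. The proof starts from the defining generators and needs none of the structure theory of these groups. Its main step writes a generator as a product of two elements with prescribed fixpoints, after which the theorem follows from the cocycle identity.
\end{abstract}

\section{Introduction}

The countable \emph{left orderable} groups are the countable subgroups of $\Homeo^+(\R)$. Witte Morris \cite{WM} showed that a nontrivial finitely generated amenable group of this kind is \emph{indicable}, meaning that it maps onto $\Z$. Since real bounded cohomology vanishes in positive degrees for amenable groups, Navas asked whether vanishing in degree two is already enough.

\begin{question}[{\cite[Question 8]{Navas}}]
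\label{q}
Can a nontrivial finitely generated left orderable group $G$ with $\HH^2_b(G;\R)=0$ fail to be indicable?
\end{question}

Hyde and Lodha \cite{HL} attached a finitely generated simple group $G_\rho\le\Homeo^+(\R)$ to each \emph{quasi-periodic labelling} $\rho$ (see Section \ref{s:grho}). Fournier-Facio and Lodha answered Question \ref{q} with the following results, which appeared in \cite{FFL1} and were later incorporated into \cite{FFL2}. Our purpose is to give a simpler proof.

\begin{theorem}
\label{thm:main}
For every quasi-periodic labelling $\rho$, we have $\HH^2_b(G_\rho;\R)=0$.
\end{theorem}

\begin{corollary}
\label{cor:integral}
For every quasi-periodic labelling $\rho$, we have $\HH^2_b(G_\rho;\Z)=0$, and $G_\rho$ fixes a point whenever it acts on the circle by homeomorphisms.
\end{corollary}

The original proof relies on three substantial results of Hyde, Lodha, Navas and Rivas \cite{HLNR}: a characterisation of the elements of $G_\rho$ among all homeomorphisms, the existence of certain \emph{special elements}, and the proximality of the action. It first treats subgroups with a global fixpoint. It then handles an arbitrary relation $a_1a_2a_3=\id$ by conjugating it and correcting it with three special elements whose supports lie in nested sets.

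A second proof, due to Campagnolo, Fournier-Facio, Lodha and Moraschini \cite{CFFLM}, gives more, namely vanishing in all positive degrees. It combines transitivity on ordered tuples with a quantitative vanishing theorem for the stabilisers, which builds on Monod's work on lamplighter groups \cite{Monod}. \\

We also begin with subgroups that have a global fixpoint: a homogeneous cocycle $\omega$ vanishes on every pair of elements with a common fixpoint. The new point is that the rest of the proof can be done one generator at a time. If $h$ is a generator and $g$ is arbitrary, then the intermediate value theorem gives fixpoints of $g$ and of $hg$ in a single unit interval. From these we obtain a factorisation $h=h_1h_2$ such that each pair on the right hand side of the cocycle identity
\[
\omega(h,g)=\omega(h_2,g)+\omega(h_1,h_2g)-\omega(h_1,h_2)
\]
has a common fixpoint. So $\omega(h,g)=0$, and induction on word length gives $\omega=0$.

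This uses none of the three results from \cite{HLNR}. Nor does it use simplicity, minimality, transitivity on tuples, or any theorem about amenable groups. Beyond the definitions, the proof of Theorem \ref{thm:main} quotes only the central extension defined by a cocycle and the homogenisation of a quasimorphism.

The preparatory statements in Sections \ref{s:BC} to \ref{s:structure} are essentially known. We prove each in the form we need, and name its source where it appears. Our contribution is Proposition \ref{prop:main} and the deduction of the theorem from it. The argument is specific to degree two, so it does not recover the full result of \cite{CFFLM}. \\

\textbf{Notation:} Groups act on the right, so $fg$ means $f$ followed by $g$. We write $f^g=g^{-1}fg$ and $[f,g]=f^{-1}f^g$. The commutator subgroup of $G$ is $G'$, and $\Supp(f)$ is the set of points moved by $f$. For a compact interval $I$, we denote by $\PL^+(I)$ the group of increasing piecewise linear homeomorphisms of $I$ with finitely many breakpoints.

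\section{Bounded cohomology and central extensions}
\label{s:BC}

A \emph{cocycle} on a group $G$ is a function $\omega:G^2\to\R$ such that
\begin{equation}
\label{eq:cocycle}
\omega(f,g)+\omega(fg,h)=\omega(g,h)+\omega(f,gh)\qquad\text{for all } f,g,h\in G.
\end{equation}
The space $\HH^2_b(G;\R)$ consists of the bounded cocycles modulo those of the form $\delta\beta(f,g)=\beta(f)+\beta(g)-\beta(fg)$, with $\beta:G\to\R$ bounded. Integer valued functions give $\HH^2_b(G;\Z)$.

\subsection{Homogeneous cocycles}

A function $\phi:E\to\R$ on a group $E$ is a \emph{quasimorphism} if $\phi(xy)-\phi(x)-\phi(y)$ is bounded. It is \emph{homogeneous} if also $\phi(x^n)=n\phi(x)$ for all $x\in E$ and $n\in\Z$. For any quasimorphism $\psi$, the limit $\phi(x)=\lim_n\psi(x^n)/n$ is a homogeneous quasimorphism and $\phi-\psi$ is bounded \cite[Lemma 2.21]{scl}. A homogeneous quasimorphism is invariant under conjugation and additive on commuting elements. To see this, apply it to $(x^y)^n=y^{-1}x^ny$, respectively to $(xy)^n=x^ny^n$, divide by $n$, and let $n\to\infty$.

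\begin{definition}
\label{def:homog}
A bounded cocycle $\omega$ on $G$ is \emph{homogeneous} if there are a central extension $1\to\R\to E\to G\to1$, with projection $x\mapsto\bar x$, and a homogeneous quasimorphism $\phi:E\to\R$ that is the identity on $\R$, such that
\[
\omega(\bar x,\bar y)=\phi(xy)-\phi(x)-\phi(y)\qquad\text{for all } x,y\in E.
\]
\end{definition}

This property passes to subgroups of $G$, by taking preimages in $E$. These cocycles are the canonical representatives of Bouarich \cite{Bouarich}, and we only need their existence.

\begin{lemma}
\label{lem:homog}
Each class in $\HH^2_b(G;\R)$ contains a homogeneous cocycle.
\end{lemma}

\begin{proof}
Let $\omega_0$ represent the class. By \eqref{eq:cocycle}, the values $\omega_0(f,\id)$ and $\omega_0(\id,h)$ all equal one constant. Constants are bounded coboundaries, so we may assume that it is $0$. The product $(r,f)(s,g)=(r+s+\omega_0(f,g),fg)$ then makes $E=\R\times G$ a central extension of $G$, on which $\psi(r,f)=r$ is a quasimorphism. Let $\phi$ be its homogenisation. Then $\phi(r,\id)=r$. As $(r,\id)$ is central, $\phi(r,f)=r+\beta(f)$, where $\beta(f)=(\phi-\psi)(0,f)$ is bounded. Hence $\phi(xy)-\phi(x)-\phi(y)=(\omega_0-\delta\beta)(\bar x,\bar y)$.
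\end{proof}

\subsection{Piecewise linear groups}

The next lemma and its proof are taken from Calegari \cite[proof of Theorem A]{Calegari}.

\begin{lemma}
\label{lem:displace}
Let $I$ be a compact interval, let $\Gamma\le\Homeo^+(I)$, and let $U=\bigcup_{f\in\Gamma}\Supp(f)$. For each compact $K\subset U$ there is $t\in\Gamma$ with $K\cdot t\cap K=\emptyset$.
\end{lemma}

\begin{proof}
The components of $U$ are $\Gamma$-invariant open intervals, and $K$ meets finitely many of them. We induct on their number, the case $K=\emptyset$ being trivial. Let $J$ be one of them. Put $u=\min(K\cap J)$, $v=\max(K\cap J)$ and $K_0=K\setminus J$. The supremum of the orbit of $u$ is fixed by $\Gamma$, so it is the right endpoint of $J$. Thus $u\cdot h>v$ for some $h\in\Gamma$.

By induction, some $g\in\Gamma$ moves $K_0\cup K_0\cdot h^{-1}$ off itself. So does $g^{-1}$, and hence we may assume $u\cdot g\ge u$. Then $t=gh$ works, because $u\cdot t>v$ and $K_0\cdot t\cap K_0=(K_0\cdot g\cap K_0\cdot h^{-1})\cdot h=\emptyset$.
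\end{proof}

The following result is due to Fournier-Facio and Lodha \cite{FFL2}. As in their work, it comes from commuting conjugates. The doubling below is a form of the diagonal trick used in \cite{Calegari, Kotschick}.

\begin{proposition}
\label{prop:PL}
If $I$ is a compact interval and $\Gamma\le\PL^+(I)$, then every homogeneous cocycle $\omega$ on $\Gamma$ is zero.
\end{proposition}

\begin{proof}
Take $E$ and $\phi$ as in Definition \ref{def:homog}, and put $D=\sup|\omega|$. If $\bar x$ and $\bar y$ commute, then so do $x$ and $y$. Indeed, $x^y=xr$ with $r\in\R$, and $\phi(x)=\phi(x^y)=\phi(x)+r$ forces $r=0$.

We first show that $\phi$ is additive on $E'$. At a global fixpoint of $\Gamma$ the one-sided slopes are homomorphisms to an abelian group, so each element of $\Gamma'$ is the identity near that point. Given $x,y\in E'$, we may therefore apply Lemma \ref{lem:displace} to the closure of $\Supp(\bar x)\cup\Supp(\bar y)$. This gives $t\in E$ such that $\langle x,y\rangle$ commutes with $\langle x,y\rangle^t$. Hence $xx^t\cdot yy^t=(xy)(xy)^t$, and $\phi(ww^t)=2\phi(w)$ for $w\in\{x,y,xy\}$. It follows that
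\[
\omega\big(\overline{xx^t},\overline{yy^t}\big)=2\,\omega(\bar x,\bar y).
\]
The supremum of $|\omega|$ on $\Gamma'\times\Gamma'$ is thus finite and at least twice itself, so it is $0$.

Now let $x,y\in E$ and $n\ge1$. The element $[x^n,y]=x^{-n}(x^n)^y$ is a product of $n$ conjugates of $[x,y]$, so $n|\phi([x,y])|=|\phi([x^n,y])|\le D$. Therefore $\phi$ vanishes on commutators, and hence on $E'$. Finally, $(xy)^n\in x^ny^nE'$ gives $n|\phi(xy)-\phi(x)-\phi(y)|\le2D$. As $n$ is arbitrary, $\omega=0$.
\end{proof}

\section{The group $G_\rho$}
\label{s:grho}

We recall the construction of \cite{HL}.

\subsection{Thompson's group $F$ and the subgroup $H$}

Call a piecewise linear map \emph{dyadic} if its breakpoints are dyadic rationals and its slopes are powers of $2$. Thompson's group $F$ consists of the dyadic elements of $\PL^+([0,1])$. Let $H\le F$ be the subgroup of elements with the same slope at $0$ and at $1$. We need one standard property (see \cite{CFP}).

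\begin{lemma}
\label{lem:cutoff}
Let $f\in H$, and let $V\subset(0,1)$ be an open interval containing $q$ and $q\cdot f$. Then there is $f_2\in H$ with $\Supp(f_2)\subset V$ and $q\cdot f_2=q\cdot f$.
\end{lemma}

\begin{proof}
Choose dyadic rationals $c<u<q<v<d$ in $V$ with $[u,v]\cdot f\subset(c,d)$. Let $f_2$ agree with $f$ on $[u,v]$ and with the identity outside $(c,d)$. Complete it by increasing dyadic homeomorphisms $[c,u]\to[c,u\cdot f]$ and $[v,d]\to[v\cdot f,d]$. These are obtained by cutting the source and the target into equally many intervals whose lengths are powers of $2$, and matching the pieces affinely.
\end{proof}

\subsection{Quasi-periodic labellings}

A \emph{labelling} $\rho$ places a letter $a^{\pm1}$ at each point of $\Z$ and a letter $b^{\pm1}$ at each point of $\frac12+\Z$. We read it as a bi-infinite word. It is \emph{quasi-periodic} if each finite subword occurs in all sufficiently long subwords, and the formal inverse of each finite subword is again a subword. From now on we fix such a $\rho$.

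Let $s$ be an isometry $x\mapsto\varepsilon x+m$ of $\R$, with $\varepsilon=\pm1$ and $m\in\Z$. It preserves both $\Z$ and $\frac12+\Z$. We say that $s$ is \emph{compatible} on an interval $J$ if
\[
\rho(n\cdot s)=\rho(n)^\varepsilon\qquad\text{for all } n\in J\cap\tfrac12\Z.
\]
The letters $a^{\pm1}$ and $b^{\pm1}$ alternate, so any occurrence of a subword or of its inverse is the image of the original occurrence under such an isometry. Quasi-periodicity therefore says that for every compact interval $J$:
\begin{itemize}
\item[(Q1)] every sufficiently long interval contains an integer $m$ such that $x\mapsto x+m$ is compatible on $J$;
\item[(Q2)] there is an integer $m$ such that $x\mapsto m-x$ is compatible on $J$.
\end{itemize}

\subsection{The definition of $G_\rho$}

For $n\in\frac12\Z$, let $I_n=[n-\frac12,n+\frac12]$. Let $\theta_n:[0,1]\to I_n$ be the isometry that is increasing if $\rho(n)\in\{a,b\}$ and decreasing otherwise. For $f\in H$, define $\lambda(f),\pi(f)\in\Homeo^+(\R)$ by
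\[
\lambda(f)|_{I_n}=\theta_n^{-1}f\theta_n\quad\big(n\in\tfrac12+\Z\big),
\qquad\qquad
\pi(f)|_{I_n}=\theta_n^{-1}f\theta_n\quad(n\in\Z).
\]

\begin{definition}
Put $\cK=\lambda(H)$, $\cL=\pi(H)$ and $G_\rho=\langle\cK,\cL\rangle$. The \emph{length} of $g\in G_\rho$ is the least number of factors needed to write $g$ as a product of elements of $\cK\cup\cL$.
\end{definition}

The six generators used in \cite{HL, FFL1} are the images under $\lambda$ and $\pi$ of three generators of $H$, so this is the same group. Note that $\cK$ fixes $\Z$ pointwise and $\cL$ fixes $\frac12+\Z$ pointwise. Every element of $G_\rho$ is piecewise linear, with finitely many breakpoints in each compact interval.

\section{The structure of $G_\rho$}
\label{s:structure}

All we need to know about $G_\rho$ is that the motion of a point depends only on the nearby labels. The two lemmas below are versions of observations in \cite[Lemma 5.1 and its proof]{HL}.

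\subsection{Locality}

\begin{lemma}
\label{lem:local}
If $g\in G_\rho$ has length at most $k$ and $s$ is compatible on $[x-k,x+k]$, then $x\cdot sg=x\cdot gs$.
\end{lemma}

\begin{proof}
First let $k=1$. Then $x$ lies in an interval $I_n$ on which $g$ acts as $\theta_n^{-1}f\theta_n$, with $f\in H$. Compatibility gives $\theta_{n\cdot s}=\theta_ns$, so $g$ acts on $I_n\cdot s$ as $s^{-1}\theta_n^{-1}f\theta_ns$, as required.

For $k>1$, write $g=hg_1$ with $h\in\cK\cup\cL$ and $g_1$ of length at most $k-1$. Since $|x\cdot h-x|\le1$, induction applies to $g_1$ at the point $x\cdot h$. Thus $x\cdot shg_1=x\cdot hsg_1=x\cdot hg_1s$.
\end{proof}

\begin{lemma}
\label{lem:sign}
Let $g\in G_\rho$, put $d(x)=x\cdot g-x$, and let $Z$ be $\Z$ or $\frac12+\Z$. Then $d(z)\,d(z+1)\le0$ for some $z\in Z$.
\end{lemma}

\begin{proof}
Pick $x\in Z$. By (Q2) and Lemma \ref{lem:local}, there is a reflection $s$ preserving $Z$ with $x\cdot sg=x\cdot gs$, that is, $d(x\cdot s)=-d(x)$. So $d$ is neither positive on all of $Z$ nor negative on all of $Z$.
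\end{proof}

\subsection{Pairs with a common fixpoint}

The next statement is due to \cite{FFL1}, where it is proved by placing suitable subgroups inside copies of $F'\oplus\dots\oplus F'$ in $G_\rho$. It is enough to restrict the action to a long interval.

\begin{proposition}
\label{prop:fix}
Let $\omega$ be a homogeneous cocycle on $G_\rho$. If $f,g\in G_\rho$ have a common fixpoint, then $\omega(f,g)=0$.
\end{proposition}

\begin{proof}
Let $p$ be the fixpoint, let $k\ge1$ bound the lengths of $f$ and $g$, and put $\Gamma=\langle f,g\rangle$. By Lemma \ref{lem:local}, $\Gamma$ fixes $p+m$ whenever translation by $m\in\Z$ is compatible on $[p-k,p+k]$. By (Q1), these points cut $\R$ into $\Gamma$-invariant compact intervals of bounded integer length.

Define the \emph{type} of such an interval $[u,v]$ to be its length together with the word read on $[u-k,v+k]$. There are finitely many types. If two intervals have the same type, then by Lemma \ref{lem:local} the translation between them intertwines the actions of $f$ and $g$, and hence of $\Gamma$. Let $I$ be a finite union of consecutive intervals that includes one of each type. An element of $\Gamma$ that is trivial on $I$ is then trivial on $\R$. So $\Gamma$ embeds in $\PL^+(I)$, and Proposition \ref{prop:PL} applies.
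\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The passage from pairs with a common fixpoint to all pairs rests on the following factorisation.

\begin{proposition}
\label{prop:main}
Let $h\in\cK\cup\cL$ and $g\in G_\rho$. Then $h=h_1h_2$ for some $h_1,h_2\in G_\rho$ such that each of the pairs
\[
(h_1,h_2),\qquad(h_2,g),\qquad(h_1,h_2g)
\]
has a common fixpoint.
\end{proposition}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:homog}, it suffices to show that every homogeneous cocycle $\omega$ on $G_\rho$ is zero. Let $h\in\cK\cup\cL$ and $g\in G_\rho$, and take $h=h_1h_2$ as in Proposition \ref{prop:main}. By \eqref{eq:cocycle} and Proposition \ref{prop:fix},
\[
\omega(h,g)=\omega(h_2,g)+\omega(h_1,h_2g)-\omega(h_1,h_2)=0.
\]
So the set $\{f\in G_\rho:\omega(f,g)=0\text{ for all }g\in G_\rho\}$ contains the subgroups $\cK$ and $\cL$. By \eqref{eq:cocycle} it is closed under products, so it is all of $G_\rho$.
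\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
We argue as in \cite{FFL1}, using that $G_\rho$ is infinite and simple \cite{HL}, and hence has no nontrivial abelian quotient. By Theorem \ref{thm:main}, a bounded integer valued cocycle has the form $\delta\beta$ with $\beta:G_\rho\to\R$ bounded. Modulo $\Z$, the function $\beta$ is a homomorphism to $\R/\Z$, so it is trivial. Thus $\beta$ is integer valued, and $\HH^2_b(G_\rho;\Z)=0$.

Any action of $G_\rho$ on the circle preserves the orientation, as there is no quotient of order two. By Ghys's theorem \cite{Ghys}, such an action has a global fixpoint if and only if its bounded Euler class in $\HH^2_b(G_\rho;\Z)$ vanishes.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\begin{proof}
We treat $h\in\cK$. For $h\in\cL$, replace $\cK$, $\lambda$ and $\Z$ by $\cL$, $\pi$ and $\frac12+\Z$ throughout. If $h$ and $g$ have a common fixpoint, take $h_1=\id$ and $h_2=h$. So assume that they have none.

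Take $z\in\Z$ as in Lemma \ref{lem:sign}. Since $h$ fixes $z$ and $z+1$, the elements $g$ and $hg$ agree at these two points. The intermediate value theorem, applied to both elements, gives $p,q\in[z,z+1]$ with
\[
p\cdot g=p,\qquad q\cdot hg=q.
\]
By assumption $h$ moves $p$. It also moves $q$, since otherwise $g$ would fix $q$ as well. So $p$, $q$ and $q\cdot h$ lie in $(z,z+1)$. Moreover $p\ne q$, because $g$ fixes $p$ but sends $q\cdot h\ne q$ to $q$.

As $g$ is increasing and fixes $p$, the point $q\cdot h$ and its image $q$ under $g$ lie on the same side of $p$. They therefore belong to one component of $(z,z+1)\setminus\{p\}$. Identify $[z,z+1]$ with $[0,1]$ by $\theta_{z+1/2}$, so that $\lambda(f)$ acts there as $f$, and apply Lemma \ref{lem:cutoff} to this component. We obtain $h_2\in\cK$ with
\[
p\cdot h_2=p,\qquad q\cdot h_2=q\cdot h.
\]
Put $h_1=hh_2^{-1}\in\cK$. Then $h_1$ and $h_2$ fix $z$, the elements $h_2$ and $g$ fix $p$, and the elements $h_1$ and $h_2g$ fix $q$.
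\end{proof}

\end{document}
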